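\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Quantum normal forms and quantum integrability]{Convergence of quantum Birkhoff normal forms and quantum integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 81Q20; Secondary 37J40, 53D55}
\keywords{Birkhoff normal form, quantum integrability, quantum anomalies, small divisors}

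\begin{abstract}
We consider a semiclassical Hamiltonian whose principal symbol is analytically integrable near a nonresonant elliptic equilibrium. Under an open twist condition, all coefficients of its quantum Birkhoff normal form converge if and only if it is quantum integrable. Classical integrability alone does not suffice: we give a Schr\"odinger operator with polynomial classical integrals for which the coefficient of $\hbar^4$ diverges.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ito}, H.~Ito proved that an analytic Hamiltonian with a complete set of analytic integrals has a convergent Birkhoff normal form at a nonresonant equilibrium. This extended results of R\"ussmann \cite{Rus} and Vey \cite{Vey}, and was later generalized by Zung \cite{Zung}. Without integrability the normal form generically diverges \cite{PM,Kri}.

A semiclassical operator has a normal form as well,
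$$B_0(I)+\hbar B_1(I)+\hbar^2B_2(I)+\cdots,$$
where each $B_j$ is a formal series in the actions and $B_0$ is the classical normal form. It governs the eigenvalues at the bottom of a potential well \cite{Sj,CV} and can be recovered from them \cite{GPU}. Two questions then present themselves for a classically integrable system. Do all the series $B_j$ converge? If they do, is the system integrable at the quantum level? The convergence theorems of Graffi and Paul \cite{GP} and of Paul and Stolovitch \cite{PS} concern special perturbations of linear flows on tori and families of commuting operators. To our knowledge, neither question has been answered.

We show that the first answer is no. We exhibit an operator $-\frac{\hbar^2}2\Delta_g+V$ in three dimensions, with polynomial classical integrals, for which $B_4$ diverges. This happens for all nonresonant positive frequencies, Diophantine ones included. The order is the lowest possible, since $B_0,\dots,B_3$ converge whenever the subprincipal symbol vanishes.

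The second answer is yes, in any number of degrees of freedom, provided that $B_0$ is quasi-convex and its Hessian satisfies one further generic condition. Under these assumptions the convergence of all the $B_j$ is equivalent to quantum integrability. Moreover, if the first quantum anomaly occurs at order $\hbar^m$, then the first divergent coefficient is exactly $B_{2m}$. Convergence always means convergence in $I$ at a fixed order in $\hbar$. We make no claim about summation in $\hbar$.

Obstructions to quantizing classical integrals were studied by Garay and van Straten \cite{GS}, and in the contact setting by Elfimov and Sharapov \cite{ES}, who obtain obstructions by integrating over closed characteristics. The role of resonant Fourier coefficients goes back to Poincar\'e \cite[Ch.~V]{Poi}. What we add is that the normal form itself, and not only the normalizing transformation, detects these obstructions. They enter it through sums of squares, as the coefficients of double poles. Although the poles accumulate at the origin, they can be separated by expanding the normal form about a coordinate axis.

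The paper is arranged as follows. Sec.~2 recalls the normal forms and computes the first coefficient that contains small divisors. Sec.~3 studies its poles. The equivalence with quantum integrability is proved in Sec.~4, and the examples are given in Sec.~5.

\section{Classical and quantum normal forms}

Let $(x,\xi)$ be canonical coordinates on $\R^{2n}$, $n\ge2$, with $\{x_j,\xi_j\}=1$. We use the space of formal Weyl symbols $\hat\A=\R[\![x,\xi,\hbar]\!]$ and its subspace
$$\A=\R\{x,\xi\}[\![\hbar]\!].$$
An element of $\A$ is a series $\sum\hbar^jf_j$ whose coefficients are analytic germs at the origin. Their domains may depend on $j$. Both spaces are Lie algebras for the Moyal bracket
$$
[f,g]=\frac{f*g-g*f}{i\hbar}=\{f,g\}-\frac{\hbar^2}{24}\Lambda^3(f,g)+\cdots,
$$
where $\Lambda$ is the Poisson bidifferential operator. The bracket is even in $\hbar$.

Give $x,\xi$ weight $1$ and $\hbar$ weight $2$. The automorphisms $e^{\ad G}$, where $G\in\hat\A$ has only terms of weight at least $3$, form a group $\G$. Let $\G_{\rm an}$ be the subgroup of those that map $\A$ onto itself.

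Put $z_j=(x_j+i\xi_j)/\sqrt2$, $w_j=(x_j-i\xi_j)/\sqrt2$ and $I_j=z_jw_j$. The actions $I_j$ generate a torus of automorphisms of the Moyal product. Every symbol splits into Fourier modes:
$$
f=\sum_{k\in\Z^n}f_k,\qquad f_k=z^{k^+}w^{k^-}\hat f_k(I),\qquad \{I_j,f_k\}=ik_jf_k.
$$
Here $k=k^+-k^-$ is the decomposition into positive and negative parts. We denote the mode $k=0$ by $\langle f\rangle$ and call $f$ {\it invariant} if $f=\langle f\rangle$. Invariant symbols commute with each other, being series in $\hbar$ and the $*$-powers of the $I_j$. We also write $|k|=\sum|k_j|$ and $I^{[k]}=\prod I_j^{|k_j|}$.

A {\it quantum Hamiltonian} is an element $P=\sum\hbar^jp_j\in\A$ such that
$$
p_0=\alpha\cdot I+O(|x,\xi|^3),\qquad k\cdot\alpha\neq0\quad\forall k\in\Z^n\setminus\{0\}.
$$
The following fact is standard \cite{Sj,CV}.

\begin{theorem}
The $\G$-orbit of $P$ contains exactly one invariant symbol $B=\sum\hbar^jB_j(I)$.
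\end{theorem}

\begin{proof}
The operator $\ad(\alpha\cdot I)$ multiplies the mode $k$ by $ik\cdot\alpha$. Hence the nonzero modes of $P$ can be removed weight by weight.

Suppose that $B$ and $e^{\ad G}B$ are both invariant. If $G\neq\langle G\rangle$, let $G'$ be the part of lowest weight in $G-\langle G\rangle$. The part of lowest weight in $e^{\ad G}B-B$ is then $\{G',\alpha\cdot I\}$, which is nonzero and has zero average. This is impossible, so $G$ is invariant and $e^{\ad G}B=B$.
\end{proof}

The symbol $B$ is the {\it quantum Birkhoff normal form} of $P$. We call $P$ {\it classically integrable} if $p_0$ has $n$ functionally independent analytic integrals near the origin. Ito's theorem \cite{Ito} states that there is then a real-analytic symplectic germ $\chi$ with
$$p_0\circ\chi=h(I)=\alpha\cdot I+\cdots.$$
The linear part of $\chi$ belongs to the torus, so we may take $\chi$ tangent to the identity.

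\begin{lemma}\label{lift}
For every analytic symplectic germ $\chi$ tangent to the identity there is $U\in\G_{\rm an}$, even in $\hbar$, such that $Uf=f\circ\chi+O(\hbar^2)$.
\end{lemma}

\begin{proof}
The maps $\chi_s(u)=\chi(su)/s$, $0\le s\le1$, form an analytic symplectic isotopy starting at the identity. Hence $\partial_s(f\circ\chi_s)=\{H_s,f\circ\chi_s\}$ for an analytic family $H_s=O(|u|^3)$. The time-one map $U$ of the equation $\partial_sf_s=[H_s,f_s]$ belongs to $\G$ and is even in $\hbar$. At each order in $\hbar$ this is a transport equation along $\chi_s$, whose source is determined by the lower orders. By Duhamel's formula $U$ preserves $\A$. The same argument backwards in $s$ applies to $U^{-1}$.
\end{proof}

We say that $P$ is {\it normalized modulo $\hbar^m$} if $p_0,\dots,p_{m-1}$ are invariant. By the lemma, a classically integrable $P$ can be normalized modulo $\hbar$ by an element of $\G_{\rm an}$. If $p_1=0$, it can be so normalized modulo $\hbar^2$.

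\begin{proposition}\label{second}
Let $P$ be normalized modulo $\hbar^m$, $m\ge1$. Put $h=p_0$, $\omega=\partial h/\partial I$ and $S=p_m$. Then $B_j=\langle p_j\rangle$ for $j<2m$, and
\begin{equation}\label{T}
B_{2m}=\langle p_{2m}\rangle-\frac12T,\qquad
T=\sum_{k\neq0}k\cdot\partial_I\,\frac{S_kS_{-k}}{k\cdot\omega(I)}\in\R[\![I]\!].
\end{equation}
\end{proposition}

\begin{proof}
Write $P=\langle P\rangle+\hbar^mR$. The operator $\ad\langle P\rangle$ preserves modes and differs from $\ad(\alpha\cdot I)$ by terms that raise the weight. So there is a unique $G\in\hat\A$ of zero average with $[G,\langle P\rangle]=-R$. We obtain
$$
e^{\hbar^m\ad G}P=\langle P\rangle+\tfrac12\hbar^{2m}[G,R]+O(\hbar^{3m}).
$$
Repeating this step, with $m$ doubled each time, gives
$$
B=\langle P\rangle+\tfrac12\hbar^{2m}\langle[G,R]\rangle+O(\hbar^{3m}).
$$
At $\hbar=0$ the modes of $G$ are $S_k/(ik\cdot\omega)$. It remains to use the identity
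$$\{f_k,g_{-k}\}=-ik\cdot\partial_I(f_kg_{-k}),$$
which is immediate in action-angle variables.
\end{proof}

\begin{cor}\label{low}
If $P$ is classically integrable and $p_1=0$, then $B_0,\dots,B_3$ converge.
\end{cor}

\section{Resonant hypersurfaces and small divisors}

In this section $h(I)=\alpha\cdot I+\cdots$ and $S(x,\xi)$ are real-analytic germs, and $T$ is defined by (\ref{T}). We relate the convergence of $T$ to the analytic solvability of
\begin{equation}\label{hom}
\{h,G\}=S-\langle S\rangle.
\end{equation}
Two conditions on the Hessian of $h$ will be used. Each is required for all real $v\neq0$ with $v\cdot\alpha=0$:
\begin{itemize}
\item[(Q)] $v\cdot h''(0)v\neq0$;
\item[(N)] the vector $h''(0)v$ has at least two nonzero components.
\end{itemize}
Both conditions are open. The first is the usual quasi-convexity; for $n=2$ it is isoenergetic nondegeneracy. If $h''(0)$ is invertible, the second says that no component of $h''(0)^{-1}\alpha$ vanishes.

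Let $S$ be holomorphic and bounded by $M$ for $|z_j|,|w_j|\le\rho$. Averaging over the torus and the maximum principle give
\begin{equation}\label{cauchy}
|\hat S_k(I)|\le M\rho^{-|k|}\qquad\text{for } |I_j|\le\rho^2.
\end{equation}
Let $\mathcal L$ be the set of primitive vectors of $\Z^n$, taken up to sign. Collecting proportional modes, we get $T=2\sum_{l\in\mathcal L}T_l$, where
$$
T_l=l\cdot\partial_I\frac{E_l}{l\cdot\omega},\qquad E_l=\sum_{q\ge1}S_{ql}S_{-ql}.
$$
The function $E_l$ is divisible by $I^{[l]}$. On the polydisc of radius $r<\rho^2$ it is $O((r/\rho^2)^{|l|})$. Since $S$ is real,
\begin{equation}\label{pos}
E_l(I)=\sum_{q\ge1}(I^{[l]})^q\,|\hat S_{ql}(I)|^2\qquad\text{for real }I.
\end{equation}

For $k\neq0$ put $\Omega_k=k\cdot\omega/|k|$. Given $\delta>0$, call $k$ {\it close} if $|\Omega_k(0)|\le\delta$. Choose an index $j=j(k)$ that maximizes $|\partial_j\Omega_k(0)|$, the same for proportional vectors, and set
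$$
r'=r/4n,\qquad D_k=\{I\in\C^n:\ |I_j|\le r,\ |I_i|\le r'\text{ for }i\neq j\}.
$$

\begin{lemma}\label{geom}
Assume {\rm(Q)}. There is $c>0$ such that the following holds for every small $r$ and every $\delta$ small enough in terms of $r$.
\begin{enumerate}
\item For close $k$, the zero set of $\Omega_k$ in $D_k$ is a holomorphic graph $\Sigma_k$ over the variables $I_i$, $i\ne j$, and it is real over real points. The zeros are simple in $I_j$. Moreover, $|\Omega_k|\ge cr$ on the part $|I_j|=r$ of $D_k$.
\item For close $k$, the function $k\cdot h''(I)k$ has no zeros in $D_k$.
\item If $k,l$ are not proportional and $\Omega_k,\Omega_l$ vanish at a real point of the polydisc of radius $r$, then their differentials at that point are independent.
\item If {\rm(N)} holds and $k$ is close, then $\Sigma_k$ contains a real interior point of $D_k$ with $I^{[k]}>0$.
\end{enumerate}
\end{lemma}

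\begin{proof}
Statement (2) follows from (Q) by compactness. For the same reason, the form $h''(I)$ has no nonzero null vector in $\omega(I)^\perp$ when $I$ is real and small. This gives (3).

Let $b=h''(0)k/|k|$. For close $k$ we have $|b_j|\ge2c$ with a uniform $c>0$. On $D_k$,
$$
|\Omega_k-b_jI_j|\le\delta+\tfrac14|b_j|r+Cr^2\le\tfrac38|b_j|r.
$$
By Rouch\'e's theorem $\Omega_k$ has exactly one zero in the variable $I_j$, and it lies in $|I_j|<r/2$. This proves (1).

Under (N) there is another index $i$ with $|b_i|\ge2c_1$, where $c_1>0$ is uniform. Take $r$ so small that $|\partial_i\Omega_k|\ge c_1$ and $\partial_j\Omega_k\neq0$ on $D_k$, and take $\delta<c_1r'$. Fix the remaining $n-2$ actions at positive values so small that $0<|\Omega_k|<c_1r'$ at $I_i=I_j=0$. This is possible because $\Omega_k(0)\neq0$.

In the real $(I_i,I_j)$-plane, $\Sigma_k$ is now a strictly monotone curve that crosses the two axes at different points. It therefore visits three open quadrants. The monomial $I^{[k]}$ is positive in at least two of the four quadrants, and (4) follows.
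\end{proof}

\begin{lemma}\label{div}
Assume {\rm(Q)}, and let $r<\rho^2$ and $\delta$ be as in Lemma \ref{geom}. If $\hat S_k$ vanishes on $\Sigma_k$ for every close $k$, then {\rm(\ref{hom})} has a real-analytic solution of zero average.
\end{lemma}

\begin{proof}
For close $k$, the quotient $\hat S_k/\Omega_k$ is holomorphic in $D_k$. By (\ref{cauchy}) and the maximum principle in $I_j$, it is bounded by $M\rho^{-|k|}/(cr)$. For all other $k$ we have $|\Omega_k|\ge\delta/2$ on a fixed smaller polydisc. Hence the real series $G=\sum_{k\neq0}S_k/(ik\cdot\omega)$ converges near the origin.
\end{proof}

The next lemma shows that poles along different hypersurfaces cannot cancel, even when infinitely many of the hypersurfaces pass through one point. Write $u=(u_1,u')\in\C^n$.

\begin{lemma}\label{sep}
Let $\Theta_k=N_k/F_k^2$ be a countable family, with $N_k,F_k\in\C[\![u]\!]$ and $F_k(0)=0$. Suppose that
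\begin{enumerate}
\item the differentials $dF_k(0)$ are nonzero and pairwise independent;
\item the orders $a_k$ of the series $F_k(u_1,0)$ are finite and bounded;
\item for each $d$, only finitely many $N_k$ have order less than $d$ in $u'$.
\end{enumerate}
If the sum $\sum\Theta_k\in\C(\!(u_1)\!)[\![u']\!]$ belongs to $\C[\![u]\!]$, then so does every $\Theta_k$.
\end{lemma}

\begin{proof}
Discard the terms that belong to $\C[\![u]\!]$ and suppose that some remain. Let $a$ be the largest of their orders $a_k$. Give $u_1$ weight $1$ and the variables $u'$ weight $a$. The lowest weight in $\Theta_k$ is at least $a(\operatorname{ord}_{u'}N_k-2)$. So only finitely many terms contribute below any given weight.

If $a_k<a$, the initial form of $F_k$ is a multiple of $u_1^{a_k}$. Every homogeneous component of $\Theta_k$ then lies in $\C[u_1^{\pm1},u']$.

If $a_k=a$, the initial form of $F_k$ is $L_k=c_ku_1^a+\ell_k(u')$, with $c_k\neq0$ and $\ell_k$ linear. By (1), the polynomials $L_k$ are irreducible and pairwise coprime. For $a>1$ they are also coprime to $u_1$. As long as the initial form of $N_k$ is divisible by $L_k^2$, remove it by subtracting a polynomial multiple of $F_k^2$. The process stops, because $\Theta_k\notin\C[\![u]\!]$. It changes $\Theta_k$ by a polynomial and does not lower its weight, so the whole sum is still a power series. The initial form of each such $\Theta_k$ is now a rational function with a pole along $L_k=0$.

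Take the least weight of these initial forms, and consider the component of $\sum\Theta_k$ of that weight. We find that a finite nonempty sum of these rational functions belongs to $\C[u_1^{\pm1},u']$. If $a=1$, it belongs to $\C[u]$. Both are impossible, by the coprimality noted above.
\end{proof}

\begin{theorem}\label{poles}
Assume {\rm(Q)} and suppose that $T$ converges. Then, for small $r$ and $\delta$, the function $E_l$ vanishes on $\Sigma_l$ for every close $l\in\mathcal L$. If {\rm(N)} also holds, then {\rm(\ref{hom})} has a real-analytic solution of zero average.
\end{theorem}

\begin{proof}
Choose $r<\rho^2$ so that $T$ and $h$ are holomorphic near the closed polydisc of radius $r$ and no $\omega_i$ vanishes there. Fix a close $l$. We may assume that $j(l)=1$, and we write $I=(I_1,I')$, $k=(k_1,k')$. Let $I^*=(I_1^*,0)$ be the point where $\Sigma_l$ meets the first axis. It is real.

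Expand each $T_k$ in powers of $I'$. The coefficients are meromorphic in the disc $|I_1|<r$, since $k\cdot\omega(I_1,0)$ is nonzero at $I_1=0$. A given monomial $(I')^\beta$ occurs only for $|k'|\le|\beta|+1$. For all but finitely many such $k$ we have $|k\cdot\omega|\ge1$ on the polydisc, and these terms decay exponentially.

Consequently the coefficients of $(I')^\beta$ add up to a meromorphic function in the disc. Its Taylor series at $0$ is the corresponding coefficient of $T/2$. Since $T$ converges, this function has no poles.

Let $\mathcal R=\{k\in\mathcal L:\ k\cdot\omega(I^*)=0\}$ and $u=I-I^*$. The terms with $k\notin\mathcal R$ have coefficients regular at $I_1^*$. Hence
$$\sum_{k\in\mathcal R}T_k\in\C[\![u]\!].$$
We apply Lemma \ref{sep} with
$$
F_k=k\cdot\omega,\qquad N_k=(k\cdot\omega)\,k\cdot\partial_IE_k-(k\cdot h''k)E_k.
$$
Hypothesis (1) follows from quasi-convexity at $I^*$ and Lemma \ref{geom}(3). The functions $F_k(u_1,0)$ are nonzero elements of a finite-dimensional space, which gives (2). On $\mathcal R$ the component $k_1$ is determined by $k'$, and $N_k$ has order at least $|k'|-1$ in $u'$, which gives (3).

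Thus $T_l$ is a power series in $u$, and $N_l$ vanishes on $\Sigma_l$ near $I^*$. By Lemma \ref{geom}(2) and analytic continuation, $E_l=0$ on $\Sigma_l$.

Now assume (N). By Lemma \ref{geom}(4), we have $I^{[l]}>0$ on a nonempty open subset of the real part of $\Sigma_l$. There all terms of (\ref{pos}) are nonnegative, so they all vanish. Therefore $\hat S_{\pm ql}=0$ on the whole graph $\Sigma_l$ for every $q\ge1$, and Lemma \ref{div} applies.
\end{proof}

\section{Convergence and quantum integrability}

\begin{definition}
A quantum Hamiltonian $P$ is {\it quantum integrable} if there are $J^1,\dots,J^n\in\A$, with functionally independent principal symbols, that commute with $P$ and with each other.
\end{definition}

\begin{theorem}\label{main}
Let $P$ be classically integrable, and let its classical normal form $h$ satisfy {\rm(Q)} and {\rm(N)}. The following are equivalent:
\begin{itemize}
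\item[(a)] every coefficient $B_j$ of the quantum normal form converges;
\item[(b)] $P$ is quantum integrable;
\item[(c)] $UP=B$ for some $U\in\G_{\rm an}$.
\end{itemize}
If these fail, there is a largest $m$ such that $P$ can be normalized modulo $\hbar^m$ by an element of $\G_{\rm an}$. In that case $B_j$ converges for $j<2m$, and $B_{2m}$ diverges.
\end{theorem}

\begin{proof}
Statement (c) implies (a) at once. It implies (b) with $J^i=U^{-1}I_i$.

For the converse implications we normalize $P$ order by order, starting from Lemma \ref{lift}. Suppose that $P$ is normalized modulo $\hbar^m$, and let $S=p_m$. If (\ref{hom}) has an analytic solution $G$ of zero average, then $e^{\hbar^m\ad G}$ belongs to $\G_{\rm an}$ and normalizes $P$ modulo $\hbar^{m+1}$. If this succeeds for every $m$, the product of these automorphisms converges $\hbar$-adically to an element $U$ as in (c). So it suffices to solve (\ref{hom}).

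Under (a), the series $B_{2m}$ converges. Then $T$ converges by Proposition \ref{second}, and Theorem \ref{poles} provides $G$.

Under (b), transform the integrals together with $P$. Let $J=\sum\hbar^sJ^{(s)}$ be one of them. Expanding $[P,J]=0$, we find inductively that $J^{(0)},\dots,J^{(m-1)}$ are invariant. Write $J^{(0)}=g(I)$. At order $\hbar^m$ we get $\{h,J^{(m)}\}+\{S,g\}=0$, that is,
$$
(k\cdot\omega)\,\hat J^{(m)}_k=(k\cdot\partial_Ig)\,\hat S_k.
$$
Suppose that $k$ is close and $\hat S_k$ does not vanish identically on $\Sigma_k$. Then $k\cdot\partial_Ig^i=0$ on $\Sigma_k$ for each of the $n$ integrals. So $\Sigma_k$ lies in the zero set of $\det(\partial g^i/\partial I_j)$.

This determinant is a nonzero holomorphic function. For small $r$, only finitely many irreducible components of its zero set meet the closed polydisc of radius $r$. A component that contains $\Sigma_k$ lies in $\{\Omega_k=0\}$, and by Lemma \ref{geom}(3) it determines the direction of $k$. Hence there are only finitely many exceptional directions. Since $\Omega_k(0)\neq0$, they cease to be close when $\delta$ is decreased. Lemma \ref{div} now provides $G$.

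Finally, suppose that (a) fails. By Proposition \ref{second}, the order of an analytic normalization is bounded. If $m$ is the largest order, the same proposition shows that $B_j$ converges for $j<2m$. Were $B_{2m}$ convergent, the argument above would normalize $P$ modulo $\hbar^{m+1}$.
\end{proof}

\begin{remark}\label{onlyQ}
The equivalence of (b) and (c) uses only (Q). No arithmetic condition on $\alpha$ beyond nonresonance is used anywhere.
\end{remark}

\section{The first divergent coefficient}

Quasi-convexity alone gives a test for divergence that involves only real orbits.

\begin{cor}\label{test}
Let $P$ be normalized modulo $\hbar^m$, let $S=p_m$, and assume {\rm(Q)}. If $B_{2m}$ converges, then on every sufficiently small torus with $I_1,\dots,I_n>0$ we have
$$S_k=0\qquad\text{whenever } k\neq0 \text{ and } k\cdot\omega(I)=0.$$
In particular, $\oint(S-\langle S\rangle)\,dt=0$ along every closed orbit of $h$ on such a torus.
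\end{cor}

\begin{proof}
If $I$ is small and $k\cdot\omega(I)=0$, then $k$ is close and $I\in\Sigma_k$. Apply the first part of Theorem \ref{poles} and formula (\ref{pos}). The nonresonant modes integrate to zero along a closed orbit.
\end{proof}

We apply the test to a Schr\"odinger operator near the origin of $\R^3$. Let $\alpha_1,\alpha_2,\alpha_3>0$ be rationally independent, put $F=1-x_1-x_2$, and set
\begin{gather*}
g=dx_1^2+dx_2^2+F^{-1}dx_3^2,\\
V=\tfrac12\alpha_1^2x_1^2+\tfrac14x_1^4+\tfrac12\alpha_2^2x_2^2+\tfrac12\alpha_3^2Fx_3^2.
\end{gather*}
This is a St\"ackel system that violates Robertson's condition for separating the wave equation \cite{Rob}.

\begin{theorem}\label{example}
The principal symbol of $-\frac{\hbar^2}{2}\Delta_g+V$ has three independent polynomial integrals in involution. The coefficients $B_0,\dots,B_3$ of the quantum normal form at the origin converge, and $B_4$ diverges.
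\end{theorem}

\begin{proof}
The Riemannian density is $F^{-1/2}$, and
$$F^{1/4}(\partial_1^2+\partial_2^2)F^{-1/4}=\tfrac58F^{-2}.$$
After conjugation by $F^{-1/4}$ the operator therefore has Weyl symbol
$$
P=H_1+H_2+FH_3+\hbar^2W,\qquad W=\tfrac5{16}(1-x_1-x_2)^{-2},
$$
where
$$
H_1=\tfrac12(\xi_1^2+\alpha_1^2x_1^2)+\tfrac14x_1^4,\qquad H_j=\tfrac12(\xi_j^2+\alpha_j^2x_j^2),\quad j=2,3.
$$
A linear symplectic rescaling brings the quadratic part to $\alpha\cdot I$. The polynomials $H_1-x_1H_3$, $H_2-x_2H_3$ and $H_3$ are independent, commute, and add up to $p_0$. Corollary \ref{low} gives the convergence of $B_0,\dots,B_3$.

Next we remove the third degree of freedom. The symbols that commute with $I_3$ form a subalgebra containing $P$, and the formal normalization can be carried out inside it. Each of its elements is a series in the $*$-powers of the central element $I_3$. Taking the constant term defines a homomorphism $\pi$ onto the symbols in two degrees of freedom. Hence $\pi B$ is the normal form of
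$$\pi P=H_1+H_2+\hbar^2W.$$
By homogeneity, the ordinary powers of $I_3$ satisfy $\pi(I_3^s)=e_s\hbar^s$ with constants $e_s$ and $e_0=1$. The coefficient of $\hbar^4$ in $\pi B$ is thus
$$
\sum_{s=0}^4\frac{e_s}{s!}\,\partial_{I_3}^sB_{4-s}\big|_{I_3=0}.
$$
It suffices to show that this coefficient diverges.

Let $\chi$ normalize $H_1$ in the variables $(x_1,\xi_1)$, and apply its lift from Lemma \ref{lift}. The symbol $\pi P$ becomes normalized modulo $\hbar^2$, with
$$
h=h_1(I_1)+\alpha_2I_2,\qquad S=S^{1}(x_1,\xi_1)+W\circ\chi
$$
for some analytic germ $S^1$. Here $h_1''(0)=3/(4\alpha_1^2)\neq0$, so (Q) holds. There are arbitrarily small $I_1>0$ at which $h_1'(I_1)/\alpha_2$ is rational. For each of them $k\cdot\omega(I)=0$ for some $k$ with $k_1k_2\neq0$, and $S^1$ does not contribute to $S_k$.

Take such an $I_1$ and a small $I_2>0$. Along the orbits of $H_1$, the coordinate $x_1$ is a multiple of Jacobi's function $\mathrm{cn}$. With a suitable origin of the angles,
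$$
x_1=A_1\sum_{s\ge0}\frac{q^{s+1/2}}{1+q^{2s+1}}\cos(2s+1)\theta_1,\qquad x_2=A_2\cos\theta_2,
$$
where $A_1,A_2>0$ and $0<q<1$. So $x_1+x_2$ has nonnegative Fourier coefficients, and those of $e^{\pm i\theta_1}$ and $e^{\pm i\theta_2}$ are positive. It follows that every Fourier coefficient of
$$W=\tfrac5{16}\sum_{s\ge0}(s+1)(x_1+x_2)^s$$
is positive. Thus $S_k\neq0$ on arbitrarily small resonant tori, and Corollary \ref{test} with $m=2$ gives the divergence.
\end{proof}

The same phenomenon occurs in two degrees of freedom, for a Weyl symbol that does not depend on $\hbar$.

\begin{proposition}\label{weyl}
Let $\alpha_1,\alpha_2>0$ be rationally independent, and put
$$
h=\alpha_1I_1+\alpha_2I_2+I_1^2,\qquad \phi=\frac{\sigma^3}{1-\sigma},\qquad \sigma=x_1+x_2.
$$
The Hamiltonian $P(x,\xi)=h(x,\xi-\nabla\phi(x))$ is classically integrable, with polynomial classical normal form $h$. Its coefficient $B_4$ diverges, and it is not quantum integrable.
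\end{proposition}

\begin{proof}
The shear $\xi\mapsto\xi-\nabla\phi$ is symplectic, which gives the first claim. The terms of $\ad\phi$ are differential operators in $\xi$ with coefficients depending only on $x$, so they commute with each other. Since $h$ is quartic,
$$
e^{\ad\phi}P=h-\frac{\hbar^2}{24}\,\partial_{x_1}^3\phi\;\partial_{\xi_1}^3h=h+\hbar^2S,
$$
where
$$
S=-\tfrac32\xi_1(1-\sigma)^{-4}=\tfrac12\{I_1,(1-\sigma)^{-3}\}.
$$
All Fourier coefficients of $(1-\sigma)^{-3}$ are positive on small tori with $I_1,I_2>0$. Hence $S_k\neq0$ there whenever $k_1\neq0$.

Condition (Q) holds, and $(\alpha_1+2I_1)/\alpha_2$ is rational for arbitrarily small $I_1>0$. By Corollary \ref{test}, the series $B_4$ diverges. Statement (c) of Theorem \ref{main} therefore fails, and by Remark \ref{onlyQ} so does (b).
\end{proof}

\end{document}
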